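\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\poly}{{\mathrm{poly}}}
\newcommand{\one}{{\mathbf1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title{The Tsygan formality for chains by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shoikhet's theorem \cite{Sh}, conjectured by
Tsygan \cite{Ts}: the integrals of \cite{Sh} define an
$L_\infty$-morphism $\hat\U\colon C_\bullet(A,A)\to\Omega^\bullet(\R^d)$
of $L_\infty$-modules over $T^\bullet_\poly(\R^d)$, $A=C^\infty(\R^d)$.
On divergence-free polyvector fields, $\hat\U_n$ turns out to be the
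transpose of the component $\U_{n+1}$ of the Kontsevich morphism, and
the equations for $\hat\U$ are the transposed equations for~$\U$. The
general case follows by adding variables. The Kontsevich theorem is
already needed to state the result, and we use only its statement. The
remaining tool is integration by parts on~$\R^d$; no compactification,
boundary strata or vanishing lemmas appear. As an application, we compare
the tangent maps of $\U$ and~$\hat\U$.
\end{abstract}

\maketitle

\section{Two $L_\infty$-modules over polyvector fields}

This section fixes the notation and writes out the equation to be
proved. The signs, which appear as $\pm$ in \cite{Sh}, are made
explicit.

\subsection{}\label{fields}
Let $A=C^\infty(\R^d)$. We write
$T^\bullet_\poly(\R^d)=A[\xi_1,\dots,\xi_d]$, where the odd variable
$\xi_r$ stands for $\partial/\partial x^r$. For a $k$-vector field
$\gamma$ we put $|\gamma|=k$; its degree in the Lie algebra is $k-1$.
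With left derivatives in $\xi$, set
$$
\gamma\bullet\eta=\sum_r\frac{\partial\gamma}{\partial\xi_r}
\frac{\partial\eta}{\partial x^r},\qquad
Q_2(\gamma,\eta)=\gamma\bullet\eta+(-1)^{|\gamma||\eta|}\eta\bullet\gamma,
\qquad
\dv=\sum_r\frac{\partial^2}{\partial x^r\partial\xi_r}.
$$
The Schouten bracket is $[\gamma,\eta]=(-1)^{|\gamma|-1}Q_2(\gamma,\eta)$.
We have $\dv^2=0$. If $\gamma$ and $\eta$ are divergence-free, then
$Q_2(\gamma,\eta)=\dv(\gamma\eta)$ by the Leibniz rule, so
$Q_2(\gamma,\eta)$ is divergence-free too.

Contractions on $\Omega^\bullet(\R^d)$ are normalized by
$i_{\gamma\eta}=i_\gamma i_\eta$, and
$L_\gamma=i_\gamma d-(-1)^{|\gamma|}d\,i_\gamma$. The Cartan identities
read
\begin{equation}\label{cartan}
[L_\gamma,i_\eta]=i_{[\gamma,\eta]},\qquad
[L_\gamma,L_\eta]=L_{[\gamma,\eta]}.
\end{equation}
Thus $\Omega^\bullet(\R^d)$, with $l$-forms in degree $-l$ and zero
differential, is a module over $T^\bullet_\poly(\R^d)$.

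\subsection{}
Let $\D^\bullet_\poly(\R^d)$ be the space of polydifferential operators
$\Psi\colon A^{\otimes k}\to A$, $k\ge0$, and put $|\Psi|=k$. For
$|\Phi|=l$ and $|\Psi|=k$ the Gerstenhaber bracket is
$[\Phi,\Psi]=\Phi\circ\Psi-(-1)^{(k-1)(l-1)}\Psi\circ\Phi$, where
$$
(\Phi\circ\Psi)(a_1,\dots,a_{k+l-1})=\sum_{i=0}^{l-1}(-1)^{(k-1)i}
\Phi(a_1,\dots,a_i,\Psi(a_{i+1},\dots,a_{i+k}),\dots,a_{k+l-1}).
$$
The differential is the bracket with the product $m_A$ of $A$.

This dg Lie algebra acts on the Hochschild chains
$C_m(A,A)=A^{\otimes(m+1)}$, placed in degree $-m$ (see \cite{Ts}). For
$c=a_0\otimes\dots\otimes a_m$ and $k\le m+1$,
\begin{multline}\label{action}
L_\Psi c=\sum_{i=0}^{m-k}(-1)^{(k-1)(i+1)}a_0\otimes\dots\otimes a_i
\otimes\Psi(a_{i+1},\dots,a_{i+k})\otimes\dots\otimes a_m\\
+\sum_{j=m-k+1}^{m}(-1)^{m(j+1)}
\Psi(a_{j+1},\dots,a_m,a_0,\dots,a_{j+k-m-1})
\otimes a_{j+k-m}\otimes\dots\otimes a_j,
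\end{multline}
and $L_\Psi c=0$ for $k>m+1$. The operator $L_{m_A}$ is the Hochschild
differential~$b$.

\subsection{}
We use the symmetric form of the $L_\infty$-equations, in which
$\gamma$ has the parity of $|\gamma|$. For $I\subset\{1,\dots,n\}$, let
$\gamma_I$ be the list of the $\gamma_i$, $i\in I$, in increasing order,
and let $|\gamma_I|=\sum_{i\in I}|\gamma_i|$. In each summand below,
$\eps$ is the Koszul sign of the order in which
$\gamma_1,\dots,\gamma_n$ occur there, and dots stand for the remaining
$\gamma$'s. In sums over $I\sqcup J=\{1,\dots,n\}$, empty sets are
allowed.

\subsubsection{}
An $L_\infty$-morphism
$\U\colon T^\bullet_\poly(\R^d)\to\D^\bullet_\poly(\R^d)$ consists of
graded symmetric multilinear maps $\U_n$, $n\ge1$, with
$|\U(\gamma_I)|=|\gamma_I|-2\#I+2$, such that
\begin{equation}\label{K}
\frac12\sum_{I\sqcup J}\eps\,(-1)^{|\gamma_I|}[\U(\gamma_I),\U(\gamma_J)]
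+\sum_{i<j}\eps\,\U(Q_2(\gamma_i,\gamma_j),\dots)=0.
\end{equation}
Here $\U(\gamma_\varnothing)=m_A$, and we drop the subscript of $\U_n$.
The summand of the first sum is symmetric in $I$ and $J$.

\subsubsection{}
Given $\U$, the operators $L_{\U(\gamma_I)}$ make $C_\bullet(A,A)$ an
$L_\infty$-module over $T^\bullet_\poly(\R^d)$. An $L_\infty$-morphism
from this module to $\Omega^\bullet(\R^d)$ consists of operators
$$
\hat\U_n(\gamma_1,\dots,\gamma_n)\colon C_m(A,A)\to\Omega^l(\R^d),\qquad
l=2n+m-\textstyle\sum_i|\gamma_i|,\quad n\ge0,
$$
multilinear and graded symmetric in the $\gamma_i$, such that
\begin{multline}\label{M}
\sum_{I\sqcup J}\eps\,(-1)^{|\gamma_I|}\,\hat\U(\gamma_I)L_{\U(\gamma_J)}c
+\sum_{i<j}\eps\,\hat\U(Q_2(\gamma_i,\gamma_j),\dots)c\\
=\sum_i\eps\,L_{\gamma_i}\hat\U(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_n)c.
\end{multline}
This is equation (21) of \cite{Sh}. One also requires $\hat\U_0$ to be
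the Hochschild--Kostant--Rosenberg map
$$
\mu(a_0\otimes\dots\otimes a_m)=\frac1{m!}\,a_0\,da_1\wedge\dots\wedge da_m.
$$

\section{The morphism $\hat\U$ as a transpose}

\subsection{The Kontsevich morphism $\U$}

\subsubsection{Sums over graphs}\label{graphs}
The morphisms $\U$ and $\hat\U$ are given by the same sum over graphs,
with different $1$-forms on the edges. We write this sum as a product.

Take vertices $1,\dots,n$ carrying polyvector fields
$\gamma_i=\sum_R\gamma_i^R\xi_R$, where $R=(r_1<\dots<r_k)$ and
$\xi_R=\xi_{r_1}\cdots\xi_{r_k}$. Take also vertices
$\bar0,\dots,\bar m$ carrying functions $a_0,\dots,a_m$. Give each
vertex $v$ its own copy $x_v$ of the variable $x\in\R^d$, and write
$\partial_{v,r}=\partial/\partial x_v^r$. Let $\omega=(\omega_{iv})$ be
a family of $1$-forms on a manifold $X$, indexed by $1\le i\le n$ and
all vertices $v\ne i$. Put
$$
\Xi_{i,r}=\sum_{v\ne i}\omega_{iv}\,\partial_{v,r},\qquad
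\Xi_{i,R}=\Xi_{i,r_1}\wedge\dots\wedge\Xi_{i,r_k},
$$
and define
\begin{multline*}
F_\omega(\gamma_1,\dots,\gamma_n;a_0,\dots,a_m)\\
=\sum_{R_1,\dots,R_n}\Xi_{1,R_1}\wedge\dots\wedge\Xi_{n,R_n}
\Bigl(\prod_i\gamma_i^{R_i}(x_i)\prod_ja_j(x_{\bar j})\Bigr)
\Big|_{\text{all }x_v=x}.
\end{multline*}
This is a finite sum of forms on $X$ multiplied by functions of $x$.

To expand the product is to choose an end-point $v\ne i$ for each of
$|\gamma_i|$ labeled edges leaving each vertex $i$. So $F_\omega$ is
the sum, over graphs $\Gamma$ without edges $(i,i)$, of the usual
polydifferential operator of $\Gamma$ multiplied by
$\prod_i\frac1{|\gamma_i|!}\bigwedge_{e\in\Gamma}\omega_e$. These
coefficients do not depend on~$d$.

\subsubsection{Angles}
Let $p$ be a point of the open hyperbolic disk, and let $w,z\ne p$ be
points of the closed disk. Consider the counterclockwise angle at $p$
from the geodesic $pw$ to the geodesic $pz$, and let $\tau_p(w,z)$ be
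its differential divided by $2\pi$. This $1$-form is invariant under
$G=PSL_2(\R)$. Angles add, so
\begin{equation}\label{add}
\tau_p(w',z)=\tau_p(w,z)-\tau_p(w,w').
\end{equation}

For $n\ge1$, let $C_{n,m}$ be the quotient by $G$ of the space of
configurations of $n$ distinct interior points $p_1,\dots,p_n$ and
$m+1$ distinct boundary points $q_0,\dots,q_m$ in counterclockwise
order. It is connected, of dimension $N=2n+m-2$. Passing to the upper
half-plane with $q_0=\infty$ identifies it with the space $C^+_{n,m}$
of \cite{K}. In the coordinates obtained by also fixing
$p_1=\sqrt{-1}$, we orient it by
$$
(-1)^{N(N-1)/2}\bigwedge_{i\ge2}(d\operatorname{Re}p_i\wedge
d\operatorname{Im}p_i)\wedge dq_1\wedge\dots\wedge dq_m.
$$
Let $z_v$ be the point corresponding to the vertex $v$. The Kontsevich
forms are
$$
\varphi_{iv}=\tau_{p_i}(q_0,z_v).
$$
Since $\varphi_{i\bar0}=0$, the function $a_0$ is never differentiated
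in $F_\varphi$, and we can define $\U$ by
\begin{equation}\label{defU}
a_0\cdot\U(\gamma_1,\dots,\gamma_n)(a_1,\dots,a_m)
=\int_{C_{n,m}}F_\varphi(\gamma_1,\dots,\gamma_n;a_0,\dots,a_m).
\end{equation}

\subsubsection{}\label{kont}
\begin{theorem}[Kontsevich \cite{K}]
All top-degree products of the forms $\varphi_{iv}$ are absolutely
integrable on $C_{n,m}$. For every $d$, the maps \eqref{defU}
satisfy~\eqref{K}.
\end{theorem}

The signs were worked out in \cite{AMM}. There the orientation has no
factor $(-1)^{N(N-1)/2}$, and the equation reads
$$
\sum_{I\sqcup J}\eps\,(-1)^{(|\gamma_I|-1)|\gamma_J|}\,
\U(\gamma_I)\circ\U(\gamma_J)
=\sum_{i\ne j}\eps\,\U(\gamma_i\bullet\gamma_j,\dots).
$$
Our factor multiplies each term on the left, relative to the right-hand
side, by $(-1)^{(|\gamma_I|-1)(|\gamma_J|-1)}$. This gives \eqref{K},
which is the form used in \cite[Section~3]{WC}.

\subsection{The Shoikhet morphism $\hat\U$}

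\subsubsection{}
The configurations in \cite{Sh} consist of the center $\one$ of the
disk, $n$ other interior points and $m+1$ cyclically ordered boundary
points, modulo rotations. The group $G$ is transitive on the open disk,
and the rotations are the stabilizer of $\one$. So this space is
$C_{n+1,m}$, with interior points $p_0=\one,p_1,\dots,p_n$; we number
the interior vertices $0,\dots,n$ accordingly.

The $1$-forms of \cite[2.2.3]{Sh}, divided by $2\pi$, are
$\theta_{0v}=\tau_{p_0}(q_0,z_v)$ and $\theta_{iv}=\tau_{p_i}(p_0,z_v)$
for $i\ge1$. By \eqref{add},
\begin{equation}\label{shift}
\theta_{0v}=\varphi_{0v},\qquad
\theta_{iv}=\varphi_{iv}-\varphi_{i0}\quad(i\ge1).
\end{equation}
In particular, their top-degree products are absolutely integrable.
Also $\theta_{i0}=0$, so $F_\theta$ is $A$-linear in the polyvector
field at the vertex $0$.

\begin{defin}
Let $c=a_0\otimes\dots\otimes a_m$, $k=\sum_i|\gamma_i|$ and
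$l=2n+m-k$. Then $\hat\U(\gamma_1,\dots,\gamma_n)c$ is the $l$-form
such that, for every $l$-vector field $\eta$,
\begin{equation}\label{defS}
i_\eta\,\hat\U(\gamma_1,\dots,\gamma_n)c
=(-1)^k\int_{C_{n+1,m}}F_\theta(\eta,\gamma_1,\dots,\gamma_n;a_0,\dots,a_m).
\end{equation}
\end{defin}

Expanded as in \ref{graphs}, this is the sum
$\sum_\Gamma W_\Gamma\,\Omega_l^\Gamma$ of \cite[2.2.7]{Sh}, with the
same graphs and the same weights. Formula \eqref{defS} fixes its
overall sign in each degree. It is graded symmetric in the $\gamma_i$,
since permuting interior points preserves the orientation.

\subsubsection{}\label{main}
\begin{theorem}[Shoikhet]
The maps \eqref{defS} satisfy \eqref{M} for all polyvector fields and
all chains, and $\hat\U_0=\mu$. That is, they form an
$L_\infty$-morphism
$\hat\U\colon C_\bullet(A,A)\to\Omega^\bullet(\R^d)$ of
$L_\infty$-modules over $T^\bullet_\poly(\R^d)$, where the chains carry
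the structure given by the Kontsevich morphism.
\end{theorem}

\subsection{Proof of the theorem}

By \eqref{shift}, $\theta_{iv}-\varphi_{iv}$ depends only on the
starting point $i$ of the edge. We first show that such a change is
invisible after integration over $\R^d$, provided the fields are
divergence-free. The argument is that of \cite[2.2]{FS}.

\subsubsection{}\label{parts}
\begin{lemma}
Let $\omega'_{iv}=\omega_{iv}+\beta_i$ for all $v\ne i$, where the
$\beta_i$ are $1$-forms on $X$. Suppose that $\dv\gamma_i=0$ whenever
$\beta_i\ne0$, and that one of the arguments $\gamma_i$, $a_j$ has
compact support. Then
$\int_{\R^d}F_{\omega'}\,dx=\int_{\R^d}F_\omega\,dx$ as forms on~$X$.
\end{lemma}

\begin{proof}
It suffices to make the change at one vertex $i$. It adds
$\beta_i(D_r-\partial_{i,r})$ to $\Xi_{i,r}$, where
$D_r=\sum_v\partial_{v,r}$ is the sum over all vertices. As
$\beta_i\wedge\beta_i=0$, the new term occurs at most once in each
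product. On the diagonal $D_r$ becomes $\partial/\partial x^r$. Hence
$$
F_{\omega'}-F_\omega=\pm\,\beta_i\wedge\Bigl(\sum_r
\frac{\partial}{\partial x^r}
F_\omega\bigl(\dots,\tfrac{\partial\gamma_i}{\partial\xi_r},\dots\bigr)
-F_\omega(\dots,\dv\gamma_i,\dots)\Bigr).
$$
The first term integrates to zero, and the second vanishes.
\end{proof}

\subsubsection{}\label{transp}
Let $\eta$ be an $l$-vector field and $\Phi$ a cochain with $|\Phi|=l$,
both with compactly supported coefficients. For an $l$-form $\alpha$
and an $l$-chain, put
$$
\langle\eta,\alpha\rangle=(-1)^l\!\int_{\R^d}i_\eta\alpha\,dx,\qquad
\langle\Phi,a_0\otimes\dots\otimes a_l\rangle
=(-1)^l\!\int_{\R^d}a_0\,\Phi(a_1,\dots,a_l)\,dx.
$$
Elements of different degrees pair to zero. A form is determined by its
pairings with all~$\eta$. A cochain $\Psi$ with $|\Psi|=k$ is called
\emph{cyclic} if
$$
\int_{\R^d}a_0\,\Psi(a_1,\dots,a_k)\,dx
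=(-1)^k\int_{\R^d}a_1\,\Psi(a_2,\dots,a_k,a_0)\,dx
$$
whenever one of the $a_j$ has compact support.

\begin{lemma}
Let $\gamma_1,\dots,\gamma_n$, $n\ge0$, be divergence-free.
\begin{enumerate}
\item For every compactly supported $\eta$, of any divergence, and
every chain $c$,
$$
\langle\eta,\hat\U(\gamma_1,\dots,\gamma_n)c\rangle
=\langle\U(\eta,\gamma_1,\dots,\gamma_n),c\rangle.
$$
\item \emph{(Felder--Shoikhet)} The cochain
$\U(\gamma_1,\dots,\gamma_n)$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{shift}, Lemma~\ref{parts} applies on $C_{n+1,m}$ with
$\beta_0=0$ and $\beta_i=-\varphi_{i0}$ for $i\ge1$. Thus $F_\theta$
and $F_\varphi$ have the same integral over $C_{n+1,m}\times\R^d$. By
\eqref{defS} and \eqref{defU}, the two sides of (i) are this integral
multiplied by $(-1)^{l+k}$ and by $(-1)^m$. These signs agree because
$l+k=2n+m$.

(ii) The product $m_A$ is cyclic, and so is any $0$-cochain. Let
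$n\ge1$ and $m=|\U(\gamma_1,\dots,\gamma_n)|\ge1$, and let $\rho$ be
the diffeomorphism of $C_{n,m}$ that replaces $(q_0,\dots,q_m)$ by
$(q_1,\dots,q_m,q_0)$. Before the quotient by $G$ is taken, $\rho$
commutes with $G$ and permutes $m+1$ angular coordinates cyclically. So
it multiplies the orientation by $(-1)^m$. Further,
$$
\rho^*F_\varphi(\gamma_1,\dots,\gamma_n;a_1,\dots,a_m,a_0)
=F_{\varphi'}(\gamma_1,\dots,\gamma_n;a_0,\dots,a_m),
$$
where $\varphi'_{iv}=\tau_{p_i}(q_1,z_v)=\varphi_{iv}-\varphi_{i\bar1}$.
Integrate over $C_{n,m}\times\R^d$ and use Lemma~\ref{parts} to replace
$\varphi'$ by $\varphi$.
\end{proof}

\subsubsection{}\label{adj}
Next we transpose the two actions.

\begin{lemma}
Let $\eta$ and $\Phi$ have compact support.
\begin{enumerate}
\item If $\dv\gamma=0$, then
$\langle\eta,L_\gamma\alpha\rangle=\langle[\eta,\gamma],\alpha\rangle$.
\item If $\Psi$ is cyclic, then
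$\langle\Phi,L_\Psi c\rangle=\langle[\Phi,\Psi],c\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|\gamma|=k$ and $|\eta|=l$, and let $\alpha$ be a
$(k+l-1)$-form. By \eqref{cartan},
$$
i_\eta L_\gamma\alpha=(-1)^{k-1}i_{[\eta,\gamma]}\alpha
\pm L_\gamma i_\eta\alpha.
$$
Since $i_\eta\alpha$ is a $(k-1)$-form, the last term is
$\pm i_\gamma d(i_\eta\alpha)$. Its integral is
$\pm\int i_{\dv\gamma}i_\eta\alpha\,dx=0$. Multiplying by $(-1)^l$ and
integrating gives (i).

(ii) Let $|\Psi|=k$, $|\Phi|=l$ and $c=a_0\otimes\dots\otimes a_m$ with
$m=k+l-1$. The first sum in \eqref{action} contributes
$\langle\Phi\circ\Psi,c\rangle$. In the second sum put $j=l+i$, where
$0\le i\le k-1$, and let $f=\Phi(a_{i+1},\dots,a_{i+l})$. This function
has compact support. The $j$-th term contributes
$$
(-1)^{l+m(l+i+1)}\int f\,\Psi(a_{l+i+1},\dots,a_m,a_0,\dots,a_i)\,dx.
$$
Using cyclicity $i+1$ times, we rewrite it as
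$$
(-1)^{l+m(l+i+1)+k(i+1)}\int a_0\,\Psi(a_1,\dots,a_i,f,a_{l+i+1},\dots,a_m)\,dx.
$$
Modulo $2$ the exponent is $(l-1)i+kl+1$, and
$kl\equiv m+(k-1)(l-1)$. So the sum over $i$ equals
$-(-1)^{(k-1)(l-1)}\langle\Psi\circ\Phi,c\rangle$.
\end{proof}

\subsubsection{The divergence-free case}\label{divfree}
Let $\gamma_1,\dots,\gamma_n$ be divergence-free, and let $\eta$ have
compact support. Write the Kontsevich equation \eqref{K} for the $n+1$
fields $\eta,\gamma_1,\dots,\gamma_n$. Use the symmetry in $I,J$ to put
$\eta$ in the first entry of the bracket, move $\eta$ to the first
place in the other terms, and divide by $(-1)^{|\eta|}$. The result is
\begin{multline}\label{Keta}
\sum_{I\sqcup J}\eps\,(-1)^{|\gamma_I|}[\U(\eta,\gamma_I),\U(\gamma_J)]
+\sum_{i<j}\eps\,\U(\eta,Q_2(\gamma_i,\gamma_j),\dots)\\
=\sum_i\eps\,\U([\eta,\gamma_i],\dots).
\end{multline}
Pair it with a chain $c$. The cochains $\U(\gamma_J)$ are cyclic, and
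the fields $Q_2(\gamma_i,\gamma_j)$ are divergence-free by
\ref{fields}. So Lemmas~\ref{transp} and~\ref{adj} give
\begin{align*}
\langle[\U(\eta,\gamma_I),\U(\gamma_J)],c\rangle
&=\langle\U(\eta,\gamma_I),L_{\U(\gamma_J)}c\rangle
=\langle\eta,\hat\U(\gamma_I)L_{\U(\gamma_J)}c\rangle,\\
\langle\U(\eta,Q_2(\gamma_i,\gamma_j),\dots),c\rangle
&=\langle\eta,\hat\U(Q_2(\gamma_i,\gamma_j),\dots)c\rangle,\\
\langle\U([\eta,\gamma_i],\dots),c\rangle
&=\langle[\eta,\gamma_i],\hat\U(\dots)c\rangle
=\langle\eta,L_{\gamma_i}\hat\U(\dots)c\rangle.
\end{align*}
Thus \eqref{Keta} paired with $c$ is, term by term, \eqref{M} paired
with $\eta$. As $\eta$ is arbitrary, \eqref{M} holds for
divergence-free fields, in every dimension.

\subsubsection{}\label{dummy}
To remove the condition on the divergence, we use that no edge joins a
vertex to itself.

\begin{lemma}
Let $t$ be one of the coordinates. Suppose that $\gamma_i$ is divisible
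by the odd variable $\partial/\partial t$, and that the other fields
$\gamma_j$ and the functions $a_j$ do not depend on $t$. Then every
term of \eqref{M} is zero.
\end{lemma}

\begin{proof}
Any $F_\omega$ vanishes if one argument is divisible by
$\partial/\partial t$ and the others do not depend on $t$. Indeed, each
summand contains the factor
$\sum_{v\ne i}\omega_{iv}\,\partial/\partial t_v$, where $i$ is the
vertex of that argument, and this factor differentiates only the other
arguments.

This settles every term in which $\gamma_i$ is an argument of $\U$ or
of $\hat\U$. It also settles the terms containing
$Q_2(\gamma_i,\gamma_j)$, because this field is again divisible by
$\partial/\partial t$. There remains $L_{\gamma_i}\alpha$ with
$\alpha=\hat\U(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_n)c$. The
form $\alpha$ does not depend on $t$. It does not contain $dt$, by the
same observation applied to $\eta$ in \eqref{defS}. Hence
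$i_{\gamma_i}$ kills both $\alpha$ and $d\alpha$.
\end{proof}

\subsubsection{The general case}\label{general}
Let $\gamma_1,\dots,\gamma_n$ and $c$ be arbitrary. Regard them as
living on $\R^{d+n}$, with one new coordinate $t_i$ for each field, and
put
$$
\tilde\gamma_i=\gamma_i-t_i\,\frac{\partial}{\partial t_i}\wedge\dv\gamma_i.
$$
Since $\dv^2=0$, we have
$\dv\tilde\gamma_i=\dv\gamma_i-\dv\gamma_i=0$ on $\R^{d+n}$. By
\ref{divfree}, equation \eqref{M} holds for
$\tilde\gamma_1,\dots,\tilde\gamma_n,c$.

The difference $\tilde\gamma_i-\gamma_i$ is divisible by
$\partial/\partial t_i$, and no other argument depends on $t_i$. By
Lemma~\ref{dummy} and multilinearity, we may replace the
$\tilde\gamma_i$ by the $\gamma_i$, one at a time. No argument now
involves the new coordinates, and the weights of graphs do not depend
on the dimension. What remains is therefore the pull-back of equation
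\eqref{M} from $\R^d$, which is thus proved.

\subsubsection{The component $\hat\U_0$}
For $n=0$, the space $C_{1,m}$ is the simplex $0<u_1<\dots<u_m<1$, with
$\theta_{0\bar j}=du_j$, and
$$
F_\theta(\xi_R;a_0,\dots,a_m)
=a_0\det\Bigl(\frac{\partial a_j}{\partial x^{r_s}}\Bigr)_{1\le s,j\le m}
du_1\wedge\dots\wedge du_m.
$$
With our orientation the integral is
$(-1)^{m(m-1)/2}a_0\det(\partial a_j/\partial x^{r_s})/m!$, which
equals $i_{\xi_R}\mu(c)$. So $\hat\U_0=\mu$, and the proof of
Theorem~\ref{main} is complete.\qed

\medskip
All the formulas are polydifferential, so they extend to the completed
tensor powers of $A$. There $\mu$ is a quasi-isomorphism by the smooth
Hochschild--Kostant--Rosenberg theorem, and $\hat\U$ is an
$L_\infty$-quasi-isomorphism.

\section{An application to the tangent maps}

\subsection{}
For a Poisson bivector field $\pi$, the tangent maps of the two
morphisms are
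$$
T\U(\eta)=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\U_{n+1}(\eta,\pi,\dots,\pi),\qquad
T\hat\U(c)=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\hat\U_n(\pi,\dots,\pi)c.
$$
Both take functions to functions. The second is the map used in
\cite[3.4]{Sh} to identify the quotient of the quantized algebra by
commutators with the quotient of $A[[\hbar]]$ by Poisson brackets. The
last paragraph of \cite[Section~3]{Sh} asks how the integrals in these
two operators on functions are related. Lemma~\ref{transp}(i) answers
this when $\pi$ is divergence-free.

\begin{corollary}
If $\dv\pi=0$, then
$\langle\eta,T\hat\U(c)\rangle=\langle T\U(\eta),c\rangle$ for all
chains $c$ and all compactly supported $\eta$. In particular, on
functions $T\hat\U$ is the formal adjoint of $T\U$.\qed
\end{corollary}

\subsection{}
Let $\pi$ be the linear Poisson structure on the dual of a unimodular
Lie algebra. Then $\dv\pi=0$, and $T\U$ is the identity on functions by
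the vanishing of the Kontsevich wheels \cite{Sh2}. So $T\hat\U$ is the
identity on functions too. In \cite[3.6.1]{Sh} this was deduced from a
conjecture on cap-products, which was later proved in \cite{CR}; here
that conjecture is not needed.

\section*{Acknowledgments}

The statement was conjectured by Tsygan \cite{Ts}. The morphism
$\hat\U$ and Theorem~\ref{main} are due to Shoikhet \cite{Sh}, and
Dolgushev \cite{D} extended the result to manifolds. The proof in
\cite{Sh} compactifies the configuration spaces of the punctured disk,
applies the Stokes formula and the Kontsevich vanishing lemma, and
assembles the Lie derivative from two kinds of strata at the center.
Other approaches go through operads and give more structure; see
Tamarkin--Tsygan \cite{TT}, the survey \cite{DTT}, and Willwacher
\cite{W}.

Several ingredients used here come from earlier papers. The closest is
that of Felder and Shoikhet \cite{FS}: Lemma~\ref{transp}(ii) is their
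theorem, and Lemma~\ref{parts} is their argument, developed further by
Willwacher and Calaque \cite{WC}. The identification of Shoikhet's
spaces with $C_{n+1,m}$ and the relation \eqref{shift} appear in
Calaque--Rossi \cite{CR}. Chains are studied through their duals in
\cite{TT}. Cattaneo, Felder and Willwacher \cite{CFW} use the pairings
of \ref{transp}, observe that formality for chains is equivalent to its
transpose, and compute the transposed action on forms, of which
Lemma~\ref{adj}(i) is a special case. What we have not found in the
literature is Lemma~\ref{transp}(i), which identifies the transpose of
$\hat\U$ with $\U$ itself, and the resulting deduction of the theorem
for chains from the theorem for cochains in
\ref{divfree}--\ref{general}.

\end{document}
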